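\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\def\DD{{\cal D}}
\def\ZZ{{\mathbb Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\begin{document}
\title{Even Circuit Decompositions of Line Graphs of Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Markstr\"om conjectured in 2012 that the edges of the line graph of every
$2$-connected cubic graph can be partitioned into circuits of even length.
We prove this conjecture. We also prove it for every subdivision of such a
line graph that has an even number of edges, which answers a question of
M\'a\v{c}ajov\'a and Maz\'ak, and we determine all cubic graphs whose line
graphs have such a partition.
\end{abstract}

\section{Introduction}
\label{sec-intro}

A {\em circuit} is a connected $2$-regular graph, and an {\em even
decomposition} of a graph is a partition of its edges into circuits of even
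length. Seymour~\cite{seymour} proved that every $2$-connected Eulerian planar
graph with an even number of edges has an even decomposition, and
Zhang~\cite{zhang} extended this to graphs with no $K_5$-minor. The graph
$K_5$ has no even decomposition, and Rizzi~\cite{rizzi} found infinitely many
$4$-connected graphs that fail in the same way.

Line graphs of cubic graphs connect this topic with cycle covers. A
{\em circuit double cover} of a graph $G$ is a list of circuits that contains
every edge exactly twice. If $G$ is cubic, such a list yields a partition of
the line graph $L(G)$ into circuits of the same lengths, but these lengths
need not be even. Markstr\"om~\cite{markstrom} conjectured that $L(G)$
nevertheless has an even decomposition whenever $G$ is a $2$-connected cubic
graph. M\'a\v{c}ajov\'a and Maz\'ak~\cite{mm} asked whether the same is true
for every subdivision of $L(G)$ with an even number of edges. In the
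terminology of~\cite{hkov}, they asked whether $L(G)$ is {\em strongly
even-cycle decomposable}.

Markstr\"om's conjecture is known for $3$-edge-colorable graphs and for graphs
of oddness two~\cite{markstrom,lyc}. The stronger statement is known when $G$
has a circuit whose vertices can be deleted so that only paths
remain~\cite{liu}. M\'a\v{c}ajov\'a and Maz\'ak~\cite{mm} derived
Markstr\"om's conjecture from the Petersen Coloring Conjecture, but the latter
was refuted in 2026, see~\cite{petersen}.

We prove Markstr\"om's conjecture and answer the question of M\'a\v{c}ajov\'a
and Maz\'ak affirmatively. We also allow bridges: the line graph of a cubic
graph $G$ has an even decomposition if and only if deleting all bridges from
$G$ leaves only components with an even number of vertices.

Our method has a parallel in the work of Kaiser, Kr\'al', Lidick\'y, Nejedl\'y and
\v{S}\'amal~\cite{kklns} on short cycle covers. They needed a flow with
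prescribed behavior at certain vertices. To get it, they split pairs of edges
off these vertices without creating small edge-cuts, applied a general
existence theorem to the split graph, and repaired the remaining bad vertices
by exchanging colors. We treat the vertices of $L(G)$, which all have degree
four, in a similar way. Splitting creates pairs of parallel edges, and exchanging
two such edges corrects parities and repairs bad vertices. The general
existence theorem is in our case the Cycle Double Cover Theorem, recently
proved by OpenAI~\cite{openai}; see the expositions~\cite{geelen,oum}. Some
form of it is unavoidable, since the statement about subdivisions implies it
for cubic graphs.

Section~\ref{sec-prelim} contains the notation and the tools. In
Section~\ref{sec-intermezzo}, we recall the proof of the Cycle Double Cover
Theorem and use it to settle the case in which no splitting is needed. The
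main induction, which runs over graphs with degrees two and three, is in
Section~\ref{sec-subcubic}. The results on cubic graphs are deduced in
Section~\ref{sec-cubic}.

\section{Preliminaries}
\label{sec-prelim}

Graphs are finite. They may have parallel edges but no loops, and two parallel
edges form a circuit. A graph is {\em $2$-edge-connected} if it has at least
two vertices, is connected and has no bridge. A {\em $k$-vertex} is a vertex of
degree $k$, and we call a graph {\em subcubic} if it has only $2$-vertices and
$3$-vertices. We write $G\setminus Z$ for the graph obtained by deleting a set
$Z$ of edges, and $G[S]$ for the subgraph induced by a set $S$ of vertices.

For a subcubic graph $G$, we define a $4$-regular graph $\Lambda(G)$ with
vertex set $E(G)$. Its edge set is the disjoint union of sets $T_v$,
$v\in V(G)$:
\begin{itemize}
\item if $v$ is a $3$-vertex incident with $a$, $b$ and $c$, then $T_v$ is a
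      triangle on $a$, $b$ and $c$, and
\item if $v$ is a $2$-vertex incident with $a$ and $b$, then $T_v$ consists of
      two parallel edges between $a$ and $b$.
\end{itemize}
If $G$ is cubic, then $\Lambda(G)$ is the line graph $L(G)$.

A {\em signature} assigns a {\em sign} from $\ZZ_2$ to every edge of
$\Lambda(G)$. A set of edges is {\em even} or {\em odd} according to the sum of
its signs. From now on, an {\em even decomposition} is a partition of the
edges of $\Lambda(G)$ into circuits that are even in this sense. The notion
from the introduction is the case where all signs are $1$. The {\em parity} of
a vertex $v$ of $G$ is the parity of $T_v$, and the parity of a set of vertices
is the sum of the parities of its members. The signature is {\em even} if
$V(G)$ is even, i.e., if the sum of all signs is zero.

\subsection{Splitting vertices}
\label{sub-split}

Let $G$ be subcubic and let $Z$ be a matching of $G$ whose edges join
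$3$-vertices. Then $G\setminus Z$ is subcubic, and $\Lambda(G\setminus Z)$
arises from $\Lambda(G)$ by {\em splitting} the vertices of $Z$ as follows.
Let $u$ be an end of an edge $e\in Z$, and let $a$ and $b$ be the other edges
at $u$. The two-edge path $aeb$ in $T_u$ is replaced with a single edge between
$a$ and $b$, whose sign is the sum of the signs on the path. We call it the
{\em long edge at $u$}. The third edge of $T_u$ is the {\em short edge at $u$}.
All other signs are kept, so no vertex changes its parity.

Each circuit of $\Lambda(G\setminus Z)$ corresponds to a closed trail of
$\Lambda(G)$ with the same parity. Given a decomposition of
$\Lambda(G\setminus Z)$ into circuits, we say that an edge $uv\in Z$ is
{\em bad} if the long edges at $u$ and at $v$ lie in the same circuit.

\begin{lemma}
\label{lm-lift}
Let $\DD$ be an even decomposition of $\Lambda(G\setminus Z)$. If no edge of
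$Z$ is bad, then $\Lambda(G)$ has an even decomposition. If exactly one edge
$e\in Z$ is bad, then the closed trail of $\Lambda(G)$ that visits $e$ twice
consists of two circuits meeting at $e$; if one of them is even, then
$\Lambda(G)$ has an even decomposition.
\end{lemma}

\begin{proof}
The closed trails corresponding to the members of $\DD$ are even and partition
the edges of $\Lambda(G)$. The trail corresponding to a circuit $A$ visits each
vertex outside $Z$ at most once, and it visits $uv\in Z$ once for each of the
long edges at $u$ and $v$ that lies in $A$. So a trail is a circuit unless it
visits a bad edge twice. If it does so for exactly one edge, it consists of
two circuits, and these have the same parity.
\end{proof}

\subsection{Exchanging parallel edges}
\label{sub-exchange}

For a $2$-vertex $w$ of $G$, let $\tau_w$ be the automorphism of $\Lambda(G)$
that exchanges the two edges of $T_w$ and fixes everything else. It maps every
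decomposition $\DD$ into circuits to another one, denoted by $\tau_w\DD$. Note
that the only circuit containing both edges of $T_w$ is $T_w$ itself.

\begin{lemma}
\label{lm-exchange}
Let $\DD$ be a decomposition of $\Lambda(G)$ into circuits and $w$ a
$2$-vertex of $G$.
\begin{enumerate}
\item[(a)] If $w$ is even, then $\tau_w$ preserves the parity of every circuit.
\item[(b)] If $w$ is odd and $T_w\notin\DD$, then exactly two circuits of $\DD$
      meet $T_w$. The map $\tau_w$ changes the parities of these two and fixes
      the other circuits of $\DD$.
\item[(c)] If $\DD$ is an even decomposition and $w$ and $w'$ are adjacent odd
      $2$-vertices, then the same two circuits of $\DD$ meet $T_w$ and
      $T_{w'}$, and $\tau_w\tau_{w'}\DD$ is an even decomposition.
\end{enumerate}
\end{lemma}

\begin{proof}
The two edges of $T_w$ have the same sign if $w$ is even and different signs
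if $w$ is odd. This gives (a) and (b). In (c), neither $T_w$ nor $T_{w'}$
belongs to $\DD$, as both are odd. The edges at the vertex $ww'$ of
$\Lambda(G)$ are those of $T_w\cup T_{w'}$, so each of the two circuits through
this vertex uses one edge of $T_w$ and one edge of $T_{w'}$. By (b), the
parities of these circuits change twice.
\end{proof}

\subsection{Removable subgraphs}
\label{sub-removable}

The next lemma tells us where to start splitting when $G$ has no $2$-vertices.
The extremal choice in its proof is in the spirit of Thomassen and
Toft~\cite{tt}. The rest of the proof is a special case of Dirac's analysis of
graphs without two disjoint circuits~\cite{dirac}.

\begin{lemma}
\label{lm-removable}
The vertices of every simple $3$-edge-connected cubic graph $G$ can be
partitioned into two sets $D$ and $W$ such that $G[D]$ is a single vertex or is
$2$-edge-connected, and $G[W]$ is a circuit or $K_{2,3}$.
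\end{lemma}

\begin{proof}
Consider the sets $D$ such that $G[D]$ is a single vertex or is
$2$-edge-connected, and $G-D$ contains a circuit. Every single vertex forms
such a set. Choose an inclusion-wise maximal one, and let $W=V(G)\setminus D$
and $H=G[W]$. Let $G^*$ be obtained from $G$ by identifying $D$ to a vertex $z$
and deleting loops. The graph $G^*$ is $3$-edge-connected. If we add to $D$ the
vertices of $W$ that lie on a circuit of $G^*$ through $z$, we get a set
inducing a $2$-edge-connected graph. Hence, by maximality,
\begin{equation}
\mbox{every circuit of $G^*$ through $z$ intersects every circuit of $H$.}
\label{eq-max}
\end{equation}

Suppose that $H$ contains two vertex-disjoint circuits. There are three
edge-disjoint paths in $G^*$ from $z$ to their union, each meeting the union
only in its last vertex. The paths share only $z$, because all other vertices
have degree three. Two of them end on the same circuit. Together with an arc
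of this circuit, they form a circuit through $z$ that avoids the other one,
contrary to (\ref{eq-max}). So $H$ has no two disjoint circuits.

A vertex of degree at most one in $H$ would lie on no circuit of $H$ and would
be joined to $z$ by two parallel edges, again contrary to (\ref{eq-max}). Thus
$H$ is subcubic. It is $2$-edge-connected, since otherwise two of its
components, or the two sides of a bridge, would contain disjoint circuits. The
$2$-vertices of $H$ are the neighbors of $z$, so there are at least three of
them. By (\ref{eq-max}),
\begin{equation}
\mbox{every path of $H$ between two $2$-vertices intersects every circuit of $H$.}
\label{eq-path}
\end{equation}

Assume that $H$ is not a circuit. Then it is a subdivision of a
$2$-edge-connected cubic graph $H_0$, say with $n$ vertices. Deleting an edge
from $H_0$ leaves a circuit, so by (\ref{eq-path}) no edge of $H_0$ is
subdivided more than once. If $n=2$, it follows that $H=K_{2,3}$. We show that
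$n\ge 4$ is impossible.

If $n\ge 4$, deleting a vertex from $H_0$ leaves $n-1$ vertices and
$3n/2-3\ge n-1$ edges, and therefore a circuit. By (\ref{eq-path}), no two
subdivided edges share an end. Hence, $n\ge 6$. Let $Q$ be a shortest circuit
of $H_0$ and $\ell$ its length. It has no chord, and $H_0-V(Q)$ is a forest,
say with $t$ vertices and $c\ge 1$ components. Counting the edges between $Q$
and the forest gives $\ell=3t-2(t-c)=t+2c$. Thus $6\le n=\ell+t\le 2\ell-2$.
On the other hand, some vertex of the forest has two neighbors on $Q$, which
gives $\ell\le\ell/2+2$. So $\ell=4$ and $n=6$, i.e., $H_0=K_{3,3}$, and the
subdivided edges form a perfect matching. Take an edge $xy$ of $H_0$ that is
not subdivided. The path through $x$ and $y$ between their neighbors of degree
two avoids the circuit of $H$ corresponding to $H_0-\{x,y\}$. This contradicts
(\ref{eq-path}).
\end{proof}

\subsection{Rainbow Lemma}
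\label{sub-rainbow}

We quote the following lemma from~\cite{kklns}.

\begin{lemma}[Rainbow Lemma]
\label{lm-rainbow}
Let $G$ be a bridgeless cubic graph. There are a $2$-factor $F$ of $G$ and a
coloring of the edges outside $F$ with three colors such that, for every
circuit $C$ of $F$ and every color, the number of vertices of $C$ incident with
an edge of that color is congruent modulo two to the length of $C$.
\end{lemma}

Identify the colors with the non-zero elements of $\ZZ_2^2$. The colors seen
at the vertices of a circuit of $F$ then sum to zero. Going around each
circuit, we can therefore give values in $\ZZ_2^2$ to the edges of $F$ so that
the sum at each vertex is zero. Append a third coordinate equal to $1$ on $F$
and $0$ elsewhere. The result is a {\em nowhere-zero $\ZZ_2^3$-flow}: an
assignment of non-zero elements of $\ZZ_2^3$ to the edges with zero sum at
every vertex. The existence of such a flow is a theorem of
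Jaeger~\cite{jaeger}.

\section{Intermezzo}
\label{sec-intermezzo}

Both the next theorem and its proof are due to OpenAI~\cite{openai}, see
also~\cite{geelen,oum}. The proof is short, and we include it so that our
argument rests only on Lemma~\ref{lm-rainbow}.

\begin{theorem}
\label{thm-cdc}
Every $2$-edge-connected subcubic graph $G$ has a circuit double cover.
\end{theorem}

\begin{proof}
If $G$ is a circuit, take it twice. Otherwise, we may suppress the
$2$-vertices and assume that $G$ is cubic. Let $\Gamma=\ZZ_2^3$ and let $f$ be
a nowhere-zero $\Gamma$-flow of $G$. The three values at each vertex are the
non-zero elements of a two-dimensional subspace.

For $t\in\Gamma^{V(G)}$ and a vertex $v$ incident with edges $e$, $e'$ and
$e''$, set
$$P_{v,e}=\{t_v+f(e'),\;t_v+f(e'')\}.$$
Every element of $\Gamma$ lies in none or in two of the three pairs at $v$.
Suppose that $P_{u,e}=P_{v,e}$ for every edge $e=uv$. Then, for each
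$x\in\Gamma$, the edges whose pair contains $x$ form disjoint circuits, and all
these circuits together form a double cover.

It remains to find $t$. Let $p_{v,e}$ be one of $f(e')$ and $f(e'')$. The pair
$P_{v,e}$ is the coset $t_v+p_{v,e}+\{0,f(e)\}$, so we must solve the linear
system
$$t_u+t_v=p_{u,e}+p_{v,e}\quad\mbox{in }\Gamma/\{0,f(e)\},
  \qquad e=uv\in E(G).$$
Consider linear forms $\eta_e:\Gamma\to\ZZ_2$, $e\in E(G)$, such that
$\eta_e(f(e))=0$ for every edge $e$ and the three forms at each vertex sum to
zero. By linear duality, the system is solvable if every such family satisfies
\begin{equation}
\sum_{v\in V(G)}\;\sum_{e\ni v}\eta_e(p_{v,e})=0.
\label{eq-dual}
\end{equation}

Fix a vertex $v$. Let $a$, $b$ and $a+b$ be the flow values at $v$, and let
$\alpha$, $\beta$ and $\alpha+\beta$ be the corresponding forms. From
$\alpha(a)=\beta(b)=(\alpha+\beta)(a+b)=0$ we get $\alpha(b)=\beta(a)$; call
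this value $\lambda$. Each of the three terms $\eta_e(p_{v,e})$ at $v$ equals
$\lambda$, and hence so does their sum. If $\lambda=1$, all three forms are
non-zero. If $\lambda=0$, all three vanish on $a$ and $b$. Only one non-zero
form does so, and the three forms sum to zero, so an even number of them are
non-zero. In both cases, the inner sum in (\ref{eq-dual}) is the number of
non-zero forms at $v$ modulo two. Every edge has two ends, and (\ref{eq-dual})
follows.
\end{proof}

We now combine double covers with exchanges in a case that needs no splitting.

\begin{lemma}
\label{lm-base}
Let $G$ be a $2$-edge-connected subcubic graph with an even signature on
$\Lambda(G)$. If every edge of $G$ is incident with a $2$-vertex and all
$2$-vertices are odd, then $\Lambda(G)$ has an even decomposition.
\end{lemma}

\begin{proof}
Take a circuit double cover $Q_1,\ldots,Q_r$ of $G$. At a $3$-vertex, each of
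the three pairs of edges is used by exactly one $Q_i$. At a $2$-vertex, the
only pair is used by exactly two. We can thus distribute the edges of each
$T_v$ among the circuits $Q_i$ through $v$, giving to $Q_i$ an edge that joins
its two edges at $v$. The edges given to $Q_i$ form a circuit $A_i$ of
$\Lambda(G)$ with vertex set $E(Q_i)$, and $A_1,\ldots,A_r$ decompose
$\Lambda(G)$.

Call two indices $i$ and $j$ adjacent if $Q_i$ and $Q_j$ share an edge. This
defines a connected graph, because $G$ is connected and any two circuits
through the same vertex share an edge. If $i$ and $j$ are adjacent, then $Q_i$
and $Q_j$ pass through a common $2$-vertex $w$. By Lemma~\ref{lm-exchange}(b),
the exchange $\tau_w$ changes the parities of $A_i$ and $A_j$ and of no other
circuit. Exchanges along a path from $i$ to $j$ therefore change the parities
of $A_i$ and $A_j$ only, for any two distinct indices $i$ and $j$. The
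signature is even, so the number of odd circuits is even, and we can correct
them in pairs.
\end{proof}

\section{Subcubic graphs}
\label{sec-subcubic}

The aim of this section is to show that $\Lambda(G)$ has an even decomposition
for every $2$-edge-connected subcubic graph $G$ and every even signature
(Theorem~\ref{thm-main}). A {\em minimal counterexample} is a graph $G$ with a
signature for which this fails and for which $|E(G)|$ is as small as possible.
Three lemmas restrict its structure.

\begin{lemma}
\label{lm-even}
A minimal counterexample $G$ has at least three vertices, and all its
$2$-vertices are odd.
\end{lemma}

\begin{proof}
Suppose that $G$ has only two vertices $u$ and $v$. If they are joined by two
edges, then $\Lambda(G)$ consists of four parallel edges, which can be divided
into two pairs of equal signs. If they are joined by three edges, then $T_u$
and $T_v$ are triangles with the same vertices and the same parity. We are done
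if they are even, or if all three pairs of parallel edges of $\Lambda(G)$ are
even. Otherwise, exchanging the edges of an odd pair between $T_u$ and $T_v$
gives two even triangles.

So $G$ has at least three vertices. Suppose that $w$ is an even $2$-vertex with
edges $a=xw$ and $b=wy$. Since $G$ has no bridge, $x\ne y$. Let $G'$ be
obtained by replacing the path $xwy$ with an edge $c=xy$. The graph
$\Lambda(G')$ arises from $\Lambda(G)$ by deleting $T_w$ and identifying $a$ and
$b$ to $c$. Both edges of $T_w$ have the same sign $s$. Add $s$ to the signs of
the two edges of $T_x$ incident with $c$. This gives an even signature, so
$\Lambda(G')$ has an even decomposition.

Two of its circuits pass through $c$. If each of them uses one edge of $T_x$
and one edge of $T_y$ at $c$, insert one edge of $T_w$ into each. Otherwise,
one uses two edges of $T_x$ at $c$ and the other uses two edges of $T_y$. In
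this case, keep both circuits and add $T_w$ as a new one. Either way, we obtain
an even decomposition of $\Lambda(G)$ with its original signs, a contradiction.
\end{proof}

The second lemma shows that splitting a single vertex never creates a bridge.

\begin{lemma}
\label{lm-cut}
If $e=uv$ joins two $3$-vertices of a minimal counterexample $G$, then
$G\setminus e$ is $2$-edge-connected.
\end{lemma}

\begin{proof}
Suppose not. Every bridge of $G\setminus e$ separates $u$ from $v$. Hence,
deleting these bridges from $G\setminus e$ leaves components
$B_1,\ldots,B_k$, $k\ge 2$, which can be numbered so that $u\in B_1$,
$v\in B_k$, and the bridges are edges $e_1,\ldots,e_{k-1}$ with $e_i$ joining
$B_i$ to $B_{i+1}$. Exactly two edges of $G$ leave each $B_i$. So $B_i$ is
either a single $2$-vertex of $G$ or a $2$-edge-connected subcubic graph. The
latter holds for $B_1$ and $B_k$.

Assume first that $S=V(B_1)\cup\cdots\cup V(B_i)$ is odd for some $i<k$. Then
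$S'=V(G)\setminus S$ is odd as well. Contract $S'$ to a $2$-vertex $w$, and give
the signs $0$ and $1$ to the two edges of $T_w$. The resulting graph $G'$ is
$2$-edge-connected and has fewer edges than $G$, and the signature of
$\Lambda(G')$ is even. So $\Lambda(G')$ has an even decomposition, in which the
two edges of $T_w$ lie in different circuits. Deleting these two edges, we see
that $\bigcup_{x\in S}T_x$ decomposes into even circuits, one even path and one
odd path, where both paths run from $e$ to $e_i$. By symmetry, the same is true
for $\bigcup_{x\in S'}T_x$. These two subgraphs of $\Lambda(G)$ share only the
vertices $e$ and $e_i$. Joining the two even paths and joining the two odd paths
completes an even decomposition of $\Lambda(G)$, a contradiction.

Hence, every $V(B_i)$ is even. By Lemma~\ref{lm-even}, no $B_i$ is a single
vertex. Consequently, $Z=\{e,e_1,\ldots,e_{k-1}\}$ is a matching whose edges
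join $3$-vertices. By minimality, each $\Lambda(B_i)$ has an even decomposition,
and together they form one of $\Lambda(G\setminus Z)$. The ends of each edge of
$Z$ lie in different components of $G\setminus Z$, so no edge is bad.
Lemma~\ref{lm-lift} gives a contradiction.
\end{proof}

In the third lemma, we split a vertex and repair it by an exchange if it turns
out to be bad.

\begin{lemma}
\label{lm-cubic}
A minimal counterexample $G$ is a simple $3$-edge-connected cubic graph, and
all its vertices are odd.
\end{lemma}

\begin{proof}
Let $e=uv$ be any edge joining two $3$-vertices. We claim that $u$ is odd and
is not adjacent to a $2$-vertex. By Lemma~\ref{lm-cut} and minimality,
$\Lambda(G\setminus e)$ has an even decomposition $\DD$. By
Lemma~\ref{lm-lift}, the edge $e$ is bad in every such decomposition. Let
$A\in\DD$ be the circuit that contains the long edges at $u$ and $v$.

Suppose that the claim fails. If $u$ is even, let $\DD'=\tau_u\DD$. Otherwise,
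$u$ is odd and adjacent to a $2$-vertex $w$ of $G$, and we let
$\DD'=\tau_u\tau_w\DD$. Here $w\ne v$, and $w$ is odd by Lemma~\ref{lm-even}.
In both cases, $\DD'$ is an even decomposition by Lemma~\ref{lm-exchange}. The
image of $A$ in $\DD'$ contains the long edge at $v$ and the short edge at $u$.
It is not the circuit $T_u$, so it does not contain the long edge at $u$. Thus
$e$ is not bad in $\DD'$. This contradiction proves the claim.

Let $U$ be the set of ends of the edges that join two $3$-vertices. It is
non-empty by Lemmas~\ref{lm-base} and~\ref{lm-even}. By the claim, every vertex
of $U$ is odd and has all its neighbors in $U$. Since $G$ is connected,
$U=V(G)$. So $G$ is cubic, and it is $3$-edge-connected by Lemma~\ref{lm-cut}.
A $3$-edge-connected cubic graph with more than two vertices is simple.
\end{proof}

In the remaining case, there is no $2$-vertex to use for a repair. We therefore
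split several vertices at once, creating a path of $2$-vertices on which the
exchanges can be controlled directly.

\begin{theorem}
\label{thm-main}
Let $G$ be a $2$-edge-connected subcubic graph. For every even signature, the
graph $\Lambda(G)$ has an even decomposition.
\end{theorem}

\begin{proof}
Let $G$ be a minimal counterexample. By Lemma~\ref{lm-cubic}, all its vertices
are odd and Lemma~\ref{lm-removable} applies. Let $D$ and $W$ be the sets
provided by that lemma, and let $k=|W|$. We distinguish two cases according to
the parity of $k$.

{\bf The number $k$ is even.}
Then $|D|$ is even too, so both $G[D]$ and $G[W]$ are $2$-edge-connected. The
edges between $D$ and $W$ therefore form a matching $Z$. Both $D$ and $W$ are
even, so $\Lambda(G[D])$ and $\Lambda(G[W])$ have even decompositions by
minimality. No edge of $Z$ is bad in their union, and Lemma~\ref{lm-lift} gives
a contradiction.

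{\bf The number $k$ is odd.}
Number the vertices of $W$ so that $x_1\ldots x_k$ is a path and the other edges
of $G[W]$ are as follows.
\begin{itemize}
\item If $G[W]$ is a circuit, the only other edge is $x_1x_k$. Set $j=k$. Every
      $x_i$ has one neighbor in $D$.
\item If $G[W]$ is $K_{2,3}$, then $k=5$ and the other edges are $x_1x_4$ and
      $x_2x_5$. Set $j=4$. Each of $x_1$, $x_3$ and $x_5$ has one neighbor in
      $D$.
\end{itemize}
Let $P$ consist of the path $x_1\ldots x_k$ and the two edges from $x_1$ and
$x_k$ to $D$. Let $Z$ be the set of edges outside $P$ that have at least one end
in $W$. Each vertex of $W$ is incident with exactly one edge of $Z$. Each vertex
of $D$ is incident with at most one: either it has degree at least two in
$G[D]$, or it is the only vertex of $D$ and two of its edges are in $P$. So $Z$
is a non-empty matching. The graph $G\setminus Z=G[D]\cup P$ is
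$2$-edge-connected, and $\Lambda(G\setminus Z)$ has an even decomposition by
minimality.

The vertices $x_1,\ldots,x_k$ are odd $2$-vertices of $G\setminus Z$. By
Lemma~\ref{lm-exchange}(c), there are two circuits $A_0$ and $A_1$ of the
decomposition, each containing one edge of every $T_{x_i}$. Define
$s_i\in\ZZ_2$ so that the long edge at $x_i$ lies in $A_{s_i}$. The map
$\tau_{x_i}\tau_{x_{i+1}}$ changes $s_i$ and $s_{i+1}$ and keeps the
decomposition even. We may therefore choose $s_1,\ldots,s_k$ freely, subject
only to the value of $s_1+\cdots+s_k$. The choice does not move any edge outside
$T_{x_1}\cup\cdots\cup T_{x_k}$.

Consider an edge $x_iy\in Z$ with $y\in D$. The long edge at $y$ lies in at most
one of $A_0$ and $A_1$, so we can fix $s_i$ in such a way that $x_iy$ is not
bad. This fixes $s_2,\ldots,s_{k-1}$ if $G[W]$ is a circuit, and it fixes $s_3$
if $G[W]$ is $K_{2,3}$. In the latter case, we also require $s_2\ne s_5$, so
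that $x_2x_5$ is not bad. Now the only edge of $Z$ that can be bad is
$e=x_1x_j$, and the prescribed sum determines $s_1+s_j$.

If $s_1+s_j=1$, no edge is bad, and Lemma~\ref{lm-lift} gives a contradiction.
So assume that $s_1=s_j$. The closed trail of $\Lambda(G)$ corresponding to
$A_{s_1}$ consists of two circuits meeting at $e$. One of them, call it $C$,
passes through the vertices
$$e,\;x_1x_2,\;x_2x_3,\;\ldots,\;x_{j-1}x_j$$
of $\Lambda(G)$ in this order. It uses one edge of the triangle $T_{x_1}$ and one
edge of the triangle $T_{x_j}$, and these two edges do not depend on our
choices. For $1<i<j$, it goes through the triangle $T_{x_i}$ along the two-edge
path if $s_i=s_1$, and along the remaining edge otherwise. These two routes
have different parities because $x_i$ is odd.

One binary choice is still available, and it changes the parity of $C$. If
$G[W]$ is a circuit, change both $s_1$ and $s_k$. This switches the route of $C$
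in $k-2$ triangles, and $k-2$ is odd. If $G[W]$ is $K_{2,3}$, change both $s_2$
and $s_5$. This switches the route of $C$ in $T_{x_2}$ only. In both cases, the
sum $s_1+\cdots+s_k$ is preserved and $e$ remains the only bad edge. Hence, we
can make $C$ even, and Lemma~\ref{lm-lift} gives the final contradiction.
\end{proof}

\section{Cubic graphs}
\label{sec-cubic}

We first deduce Markstr\"om's conjecture together with the answer to the
question of M\'a\v{c}ajov\'a and Maz\'ak.

\begin{theorem}
\label{thm-cubic}
Let $G$ be a $2$-connected cubic graph. The edges of $L(G)$ can be partitioned
into circuits of even length. The same holds for every subdivision of $L(G)$
with an even number of edges.
\end{theorem}

\begin{proof}
The graph $L(G)$ has $3|V(G)|$ edges, which is an even number, so the first
statement is a special case of the second. Given a subdivision, let the sign of
an edge of $L(G)=\Lambda(G)$ be the length, modulo two, of the path that
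replaces it. This signature is even, and the even circuits of $L(G)$ correspond
to the circuits of even length in the subdivision. Now apply
Theorem~\ref{thm-main}.
\end{proof}

Since Theorem~\ref{thm-main} allows $2$-vertices, it also covers cubic graphs
with bridges. A {\em piece} of a graph is a component of the graph obtained by
deleting all bridges.

\begin{theorem}
\label{thm-bridges}
Let $G$ be a cubic graph with a signature on $L(G)$. The graph $L(G)$ has an
even decomposition if and only if the vertex set of every piece of $G$ is even.
In particular, the edges of $L(G)$ can be partitioned into circuits of even
length if and only if every piece of $G$ has an even number of vertices.
\end{theorem}

\begin{proof}
For a piece $K$, let $L_K$ be the union of the triangles $T_v$, $v\in V(K)$. The
graphs $L_K$ partition the edges of $L(G)$. Every circuit of $L(G)$ lies in one
of them, since each bridge of $G$ is a cut-vertex of $L(G)$ that separates the
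triangles on its two sides. The condition is thus necessary.

Conversely, assume that $V(K)$ is even. If $K$ is a single vertex, then $L_K$ is
an even triangle. Otherwise, $K$ is a $2$-edge-connected subcubic graph and
$L_K$ is a subdivision of $\Lambda(K)$. Give each edge of $\Lambda(K)$ the sum of
the signs on the corresponding path. Theorem~\ref{thm-main} then yields an even
decomposition of $L_K$. For the last statement, note that every vertex of $G$
is odd when all signs are $1$.
\end{proof}

We close by showing that the second statement of Theorem~\ref{thm-cubic} implies
the existence of circuit double covers, as claimed in the introduction. Let
$G_0$ be a $2$-edge-connected cubic graph. Replace each edge $xy$ with a copy of
$K_4$ minus an edge, joining its two $2$-vertices to $x$ and $y$ by new edges
$a$ and $b$. The resulting graph $G$ is simple, cubic and $2$-connected. Choose
an even signature on $L(G)$ for which the vertex set of every copy is odd. This
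is possible because the parity of a vertex of $G_0$ can be adjusted freely.

Consider an even decomposition of $L(G)$ and one of the copies. The triangles
of this copy form an odd set of edges, attached to the rest of $L(G)$ at $a$ and
$b$ only. Some circuit must therefore cross this set from $a$ to $b$ and return
outside it. The second circuit through $a$ then has to do the same. Hence,
exactly two circuits cross each copy. Moreover, each circuit uses at most one
edge of $T_x$ for every $x\in V(G_0)$. The circuits that cross some copy thus
project to a circuit double cover of $G_0$.

\end{document}
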